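\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{tikz,parskip}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cp}[1]{\mathbb{CP}^{#1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\title{Moving walls, nodal slides, and unbounded symplectic embeddings
of rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Evans and Urz\'ua showed that the quintic surface and a
  simply-connected Godeaux surface carry symplectic forms admitting
  Lagrangian pinwheels $L_{p,q}$ with $p$ arbitrarily large. We give a
  simpler proof of their theorem. We take an almost toric base diagram
  consisting of a half-plane with two or three nodes, and move its
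  boundary until two eigenlines cross inside it. Sliding two nodes
  back and forth over the crossing then yields a whole Mori sequence
  of pinwheels over a fixed compact set. For the quintic, the only
  geometric input is a pair of intersecting lines.
\end{abstract}

\section{Introduction}

\subsection{Setting and results}

For coprime integers $p\geq 1$ and $q$, let $B_{p,q}$ be the Milnor
fibre of the $\QQ$-Gorenstein smoothing of the Wahl singularity
$\frac{1}{p^2}(1,pq-1)$. This rational homology ball retracts onto a
Lagrangian cell complex, the {\em pinwheel} $L_{p,q}$. Both depend
only on $p$ and on $\pm q$ modulo $p$.

Evans and Smith \cite{ES} bounded the integers $p$ for which $B_{p,q}$
embeds symplectically in a surface of general type with $b^+>1$, when
the symplectic form represents the canonical class. Evans and Urz\'ua
\cite{EU} showed that the bound can fail for other symplectic
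forms. Their examples are indexed by {\em Mori sequences}. Given
$(p_1,q_1)$ and $(p_2,q_2)$ with $\delta:=p_1q_2-p_2q_1>0$, the
sequence $M(p_1,q_1;p_2,q_2)$ is defined by
\[(p_{i+1},q_{i+1})=\delta(p_i,q_i)-(p_{i-1},q_{i-1}).\]
Our purpose is to give a simpler proof of their main theorem.

\begin{Theorem}[{\cite[Theorem 1.1]{EU}}]\label{thm:main}
Each of the following surfaces $X$ has a symplectic form $\omega$ such
that $(X,\omega)$ contains a Lagrangian pinwheel $L_{p_i,q_i}$ for
every term $(p_i,q_i)$ of the stated Mori sequence:
\begin{itemize}
\item a smooth quintic surface, with
\[M(1,0;5,3)=\{(1,0),(5,3),(14,9),(37,24),(97,63),\ldots\};\]
\item a simply-connected Godeaux surface, with\footnote{The list
printed in the arXiv version of \cite{EU} has $q_3=49$, and continues
from that value. This is an arithmetical slip: the defining recursion
gives $q_3=7\cdot 17-2=117$.}
\[M(5,2;39,17)=\{(5,2),(39,17),(268,117),(1837,802),\ldots\}.\]
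\end{itemize}
\end{Theorem}

The Godeaux surface is the one used in \cite{EU}. As in that paper, we
take its existence from \cite{LP,Urzua}; see Theorem
\ref{thm:godeaux}. The other results we quote are standard facts of
almost toric geometry and rational blowdown, which we state in Section
\ref{sct:models}.

\begin{Remark}\label{rmk:both}
The sequences $M(2,1;7,5)$ on the quintic and $M(4,1;33,10)$ on the
Godeaux surface are obtained in \cite{EU} by running the construction
again in the opposite direction. Our proof gives them for the same
forms $\omega$ as in Theorem \ref{thm:main}.
\end{Remark}

\begin{Remark}
The plan of deforming the symplectic form near a chain of spheres and
then mutating is due to Evans and Urz\'ua, who modelled it on the
flips of \cite{HTU}. Moving the wall, as we do below, is a version of
their initial antiflip. Sliding nodes alternately over a point goes
back to Vianna \cite{Vianna}. Schmitz \cite[Theorem 4.6, Example
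4.9]{Schmitz} does this in a diagram of fixed shape to construct
Lagrangian tori, and also pinwheels in del Pezzo surfaces; Section
\ref{sct:crossings} uses the same mechanism. See also
\cite[Proposition 1.5]{BHS}. The directions which arise are familiar
from rank two scattering diagrams \cite{GP}. {\em Smooth} embeddings
of infinitely many $B_{p,q}$ near chains of negative spheres were
found by Khodorovskiy \cite{Kho} and, using 3-fold flips, by Park,
Shin and Urz\'ua \cite{PSU}.
\end{Remark}

\subsection{Idea of proof}

Place some nodes on the $y$-axis, with eigenlines converging to the
right, and let $M_t$ be the almost toric manifold over the half-plane
$\{x\leq t\}$. We call the line $x=t$ the {\em wall}. For small $t$,
the eigenlines reach the wall before they meet, and $M_t$ is a
neighbourhood of a chain of spheres, possibly with some subchains
rationally blown down. Moving the wall changes the end of $M_t$ only
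by a translation of action coordinates. So if $X$ contains the model
for small $t$, we can move the wall as far as we like without changing
the smooth manifold $X$.

Once the wall has passed a point $O$ where two eigenlines cross, we
slide the two nodes alternately over $O$. Each slide refracts the
eigenline of the other node, and the law of refraction is exactly the
Mori recursion. The refracted eigenlines all run from $O$ to the wall
inside one triangle, and each gives a pinwheel.

In \cite{EU}, the polygon changes at each step. That proof therefore
needs a criterion for mutability, formulae for the new vertices and
for the antiflip, and an estimate showing that infinitely many
mutations fit into a bounded region. None of these is needed here. We
also start from smooth surfaces, so we need neither a neighbourhood
theorem for orbifolds nor the classification of fillings of lens
spaces. Finally, two lines on the Fermat quintic replace the singular
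stable quintic of \cite{EU} and the theorem that it can be smoothed.

\subsection{Outline}

Section \ref{sct:models} collects the background and defines
$M_t$. Section \ref{sct:crossings} produces pinwheels from a crossing,
and Section \ref{sct:wall} moves the wall inside a closed
manifold. Section \ref{sct:examples} applies these two results to
prove Theorem \ref{thm:main}.

\subsection{Notation}

A {\em chain} $[b_1,\ldots,b_k]$ is a sequence of embedded symplectic
spheres with self-intersections $-b_i$, in which consecutive spheres
meet once, transversely and positively, and the other pairs are
disjoint. A {\em Wahl chain} is the exceptional chain of the minimal
resolution of a Wahl singularity. In an expression such as
$[2,5,3]-1-[6,2,2]$, the brackets mark Wahl subchains. For $w=(p,q)$
we write $L_w$ for $L_{p,q}$.

\section{Almost toric models}
\label{sct:models}

\subsection{Base diagrams}

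We use Symington's almost toric base diagrams \cite{Sym03,Evans},
always with branch cuts along eigenlines. The word {\em straight}
refers to the integral affine structure of the base. We need three
standard facts.

\begin{itemize}
\item[(A)] {\em Refraction.} Let $u$ be the primitive vector along a
branch cut which points towards the node. A straight line which
reaches the cut with direction $v$ is drawn on the other side with
direction
\[v+|\det(u,v)|\,u.\]
This restates the affine monodromy; see \cite[Remark 2.20]{Schmitz}.

\item[(B)] {\em Nodal slides.} Let $\sigma$ be an embedded segment of
an eigenline in the interior of the base, which starts at the node and
contains no other node. The same symplectic manifold has an almost
toric fibration whose base is obtained by moving the node to the other
end of $\sigma$, lengthening or shortening its cut accordingly. The
affine structure is unchanged off $\sigma$, and the two fibrations can
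be taken to agree outside the preimage of any given neighbourhood of
$\sigma$. See \cite[Section 6]{Sym03}, \cite[Theorem 8.10]{Evans} and
\cite[Lemma 2.4]{BHS}.

\item[(C)] {\em Pinwheels.} Suppose that an embedded segment of an
eigenline runs from its node to the toric boundary and contains no
other node. Suppose that, in a chart at its endpoint, the base is
$\{x\leq t\}$ and the segment arrives with primitive direction
$(p,q)$. Then the segment has arbitrarily small neighbourhoods whose
preimages are copies of $B_{p,q}$, each containing a Lagrangian
pinwheel $L_{p,q}$. If the cut is placed along the segment, the
endpoint is drawn as the vertex of the corresponding Wahl
singularity. See \cite[Section 7.4]{Evans}.
\end{itemize}

\subsection{Chains of spheres}

A {\em wedge} is a planar sector of angle less than $\pi$ whose sides
have rational slope. A {\em truncation} of a wedge is a convex
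rational polygon which agrees with it outside a compact set. We write
$V_P$ for the toric orbifold with moment polygon $P$. Suppose that $P$
is a Delzant truncation whose edges have primitive directions
$v_0,\ldots,v_{k+1}$, all oriented the same way along $\partial
P$. Then the compact edges give a chain $[b_1,\ldots,b_k]$ in $V_P$,
where
\begin{equation}\label{eq:selfint}
v_{i-1}+v_{i+1}=b_iv_i.
\end{equation}
We need two more facts.

\begin{itemize}
\item[(D)] {\em Toric neighbourhoods.} Let $P$ be as above, and
suppose that a symplectic 4-manifold contains a chain with the same
numbers $b_i$. After a small isotopy of the spheres, the chain has a
neighbourhood symplectomorphic to a neighbourhood of the chain in
$V_Q$, where $Q$ is a truncation of the same wedge with the same edge
directions as $P$. See \cite[Lemma 2.3]{Gompf} and \cite{Sym01}.

\item[(E)] {\em Rational blowdown.} This operation replaces a
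neighbourhood of a Wahl chain by the corresponding $B_{p,q}$. The
result is well-defined up to diffeomorphism \cite{Park}, and the
operation can be performed symplectically in any neighbourhood of the
chain \cite{Sym01}. Topologically, a $\QQ$-Gorenstein smoothing of a
Wahl singularity is the rational blowdown of its minimal resolution,
because the Milnor fibre is $B_{p,q}$.
\end{itemize}

\subsection{The manifolds $M_t$}
\label{sct:Mt}

\begin{Definition}
A {\em configuration} consists of points $z_j=(0,h_j)$ and primitive
integer vectors $u_j=(p_j,q_j)$, for $j=0,\ldots,r$, such that
\[p_j>0,\qquad h_0>\cdots>h_r,\qquad
\frac{q_0}{p_0}<\cdots<\frac{q_r}{p_r}.\]
\end{Definition}

Put a node at each $z_j$, with branch cut $z_j-\RR_{\geq 0}u_j$. These
cuts are disjoint, so we obtain a base diagram on the whole plane and
an almost toric manifold $N$ over it. Over $\{x>0\}$, the function $x$
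generates a free circle action. For $t>0$, let $M_t$ be the symplectic
cut \cite{Lerman} of $N$ with base $\{x\leq t\}$. Its toric boundary
lies over the {\em wall} $x=t$.

Call $z_j+\RR_{\geq 0}u_j$ the $j$th {\em forward ray}. Remove the
forward rays from the plane, and let $\Omega$ be the component which
contains $\{x<0\}$. This set is simply-connected and contains no
nodes. The cuts divide it into pieces $\Omega_0,\ldots,\Omega_{r+1}$,
numbered from the top. Let
\[S_j(z)=z+\det(u_j,z-z_j)\,u_j\]
be the shear fixing the $j$th eigenline. By (A), the map
$\Phi\colon\Omega\to\RR^2$ which equals $S_0\cdots S_{j-1}$ on
$\Omega_j$ (the identity on $\Omega_0$) is an integral affine
immersion. Fix action-angle coordinates $(\Phi,\theta)$ on the part of
$N$ over $\Omega$.

Fix $\epsilon>0$ so small that the forward rays are disjoint in
$\{x\leq\epsilon\}$. Applying $\Phi$ to this half-plane transfers each
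cut to the corresponding forward ray. We get a base diagram for
$M_\epsilon$ on a convex polygon $P$, in which each node is joined by
a cut to its own vertex. The edges of $P$ have directions
\begin{equation}\label{eq:edges}
e_j=S'_0\cdots S'_{j-1}(0,1),\qquad j=0,\ldots,r+1,
\end{equation}
where $S'_j(v)=v+\det(u_j,v)u_j$ is the linear part of $S_j$.

\begin{Definition}
The configuration is {\em admissible} if $P$ is a truncation of a
wedge $W$. This holds, for example, if all the $e_j$ lie in the closed
first quadrant. In this case, let $\tilde P\subset P$ be a moment
polygon for the minimal resolution of $V_P$. The {\em chain of the
configuration} is the chain in $V_{\tilde P}$, with the Wahl subchains
which resolve the vertices of $P$ marked.
\end{Definition}

Away from the cuts in $P$, the manifold $M_\epsilon$ agrees with
$V_P$. By (C), a neighbourhood of the $j$th cut has preimage
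$B_{p_j,q_j}$. Thus $M_\epsilon$ is the rational blowdown of
$V_{\tilde P}$ along the marked subchains. A node with $p_j=1$
corresponds to a smooth vertex and an ordinary nodal trade, which does
not change the manifold.

\section{Crossings}
\label{sct:crossings}

\subsection{A single slide}

\begin{Definition}
Let $O$ be an interior point of an almost toric base, not a node, and
fix an integral affine chart at $O$. A {\em crossing of type $(a,b)$}
at $O$ is an ordered pair of embedded segments of eigenlines, running
from two different nodes to $O$, such that:
\begin{itemize}
\item they meet only at $O$ and contain no further nodes;
\item they arrive at $O$ with linearly independent primitive
directions $a$ and $b$ respectively.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lma:slide}
Take a crossing of type $(a,b)$ and let $\delta=|\det(a,b)|$. Slide
the second node along its segment to a point slightly beyond $O$. Give
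the new base the chart at $O$ which agrees with the old one on the
side of the line $O+\RR b$ into which $a$ points. Then the new base
has a crossing at $O$ of type
\[(-b,\ a+\delta b).\]
Its segments are the short segment from the moved node back to $O$,
and the original segment of the other node.
\end{Lemma}
\begin{proof}
Draw a neighbourhood of the second segment with the cut of its node
pointing away from $O$, as in Figure \ref{fig:slide}. After the slide,
this node lies at $O+\eta b$ for some small $\eta>0$, and its
eigenline returns to $O$ with direction $-b$. Its cut now passes
through $O$, where the eigenline of the other node crosses it. By (A),
that eigenline has direction $a+\delta b$ on the far side of the cut,
which is the side on which we kept the chart.
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!30] (-2,0) rectangle (2,1.4);
\draw[dashed] (-2,0) -- (-1,0) node {$\times$};
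\draw[dashed] (0,-1.5) -- (0,-0.9) node {$\times$};
\draw[->] (-1,0) -- (1,0) node [above] {$b$};
\draw[->] (0,-0.9) -- (0,1) node [left] {$a$};
\node at (0,0) [below right] {$O$};
\begin{scope}[xshift=5.5cm]
\fill[gray!30] (-2,0) rectangle (2,1.4);
\draw[dashed] (-2,0) -- (1,0) node {$\times$};
\draw[dashed] (0,-1.5) -- (0,-0.9) node {$\times$};
\draw[->] (0,-0.9) -- (0,0) -- (1,1) node [left=2mm] {$a+\delta b$};
\node at (0,0) [below right] {$O$};
\end{scope}
\end{tikzpicture}
\caption{A crossing before and after the slide. The chart on the
shaded side is kept.}
\label{fig:slide}
\end{figure}

\subsection{Mori sequences of pinwheels}

\begin{Theorem}\label{thm:crossing}
Suppose that an almost toric manifold $M$ has a base diagram on
$\{x\leq t\}$ with a crossing of type $(a,b)$ at $O$. Assume that $a$
and $b$ have positive first coordinates, that
$\delta:=|\det(a,b)|\geq 2$, and that the triangle
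\[\Delta=(O+\RR_{\geq 0}a+\RR_{\geq 0}b)\cap\{x\leq t\}\]
meets no node or cut, and meets the segments of the crossing only at
$O$. Define
\[w_0=-a,\qquad w_1=b,\qquad w_{n+1}=\delta w_n-w_{n-1}.\]
Then some compact subset of $M$ contains a Lagrangian pinwheel
$L_{w_n}$ for every $n\geq 1$.
\end{Theorem}
\begin{proof}
Let $s_0=0$, $s_1=1$ and $s_{k+1}=\delta s_k-s_{k-1}$. Since
$\delta\geq 2$, this sequence is strictly increasing. By induction,
\[w_n=s_{n-1}a+s_nb,\qquad
\det(w_i,w_{i+k})=s_k\det(w_i,-w_{i-1})\]
for $n,i\geq 1$ and $k\geq 0$. The first formula shows that $w_n$
points into $\Delta$. The second shows that
$|\det(w_{i-1},w_i)|=\delta$ for all $i$, and that
\begin{equation}\label{eq:side}
\mbox{for $n>i$, the vectors $w_n$ and $-w_{i-1}$ lie strictly on the
same side of $\RR w_i$.}
\end{equation}

Fix $n$, and let $\rho\subset\Delta$ be the segment from $O$ to the
wall in the direction $w_n$. We claim that, for each $i=1,\ldots,n$,
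we can reach the following situation by nodal slides:
\begin{itemize}
\item there is a crossing of type $(-w_{i-1},w_i)$ at $O$, whose
segments meet $\rho$ only at $O$;
\item $\rho$ contains no node, leaves $O$ in the direction $w_n$, and
the affine structure near $\rho\setminus\{O\}$ is the original one.
\end{itemize}
For $i=1$, no slide is needed. Given the claim for some $i<n$, apply
Lemma \ref{lma:slide}. The new crossing has type
\[(-w_i,\ -w_{i-1}+\delta w_i)=(-w_i,w_{i+1}).\]
By \eqref{eq:side}, the segment $\rho$ leaves $O$ on the side where
the chart is kept. If the slide stops close enough to $O$, it misses
$\rho\setminus\{O\}$. This proves the claim for $i+1$.

When $i=n$, the second segment arrives at $O$ with direction $w_n$, so
its eigenline continues along $\rho$ to the wall. By (C), we obtain a
pinwheel $L_{w_n}$.

Finally, fix a compact neighbourhood of the union of $\Delta$ and the
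two original segments. For every $n$, all the slides can be performed
in its interior. By (B) and (C), its preimage under the original
fibration contains all the pinwheels.
\end{proof}

If $\det(b,a)>0$, then $\det(w_1,w_2)=\delta$, so $(w_n)_{n\geq 1}$ is
the Mori sequence $M(b;a+\delta b)$. The hypotheses of the theorem are
symmetric in $a$ and $b$, so exchanging them gives a second sequence
of pinwheels in the same manifold.

\section{Moving the wall}
\label{sct:wall}

Fix an admissible configuration and a number $T\geq\epsilon$. We keep
the notation of Section \ref{sct:Mt}.

\subsection{The end of $M_t$}

\begin{Lemma}\label{lma:end}
There is a compact set $K\subset W$ with the following property. For
each $t\in[\epsilon,T]$, the complement of a compact subset of $M_t$
is symplectomorphic to the part of $V_W$ over $W\setminus K$. The
symplectomorphisms depend smoothly on $t$, and for $t=\epsilon$ the
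symplectomorphism is the one given by the inclusion $P\subset W$.
\end{Lemma}
\begin{proof}
Choose $R$ so large that the forward rays cross the strip
$\{0\leq x\leq T\}$ inside $\{|y|<R\}$. Up to a bounded set,
$\{x\leq t\}$ is the union of $\{x\leq\epsilon\}$ and the two
half-strips
\[\{\epsilon\leq x\leq t,\ y>R\}\subset\Omega_0,\qquad
\{\epsilon\leq x\leq t,\ y<-R\}\subset\Omega_{r+1}.\]
The map $\Phi$ sends $\{x\leq\epsilon\}$ to $P$, and sends the
half-strips to half-strips along the outsides of the two unbounded
edges of $P$. These edges diverge, so the images of the half-strips
are disjoint for large $R$. Hence, outside bounded sets which we may
choose uniformly in $t$, the map $\Phi$ identifies $\{x\leq t\}$ with
the wedge obtained from $W$ by moving both sides outwards through
affine distance $t-\epsilon$.

The sides of $W$ are not parallel, so this wedge is a translate
$W+(t-\epsilon)\xi$, for a fixed vector $\xi$. The map
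\[(\Phi,\theta)\mapsto(\Phi-(t-\epsilon)\xi,\ \theta)\]
is symplectic and depends smoothly on $t$. It takes the circles
collapsed over the wall to the circles collapsed over the sides of
$W$, so it induces the required symplectomorphism.
\end{proof}

\subsection{Embedding $M_T$ in a closed manifold}

\begin{Theorem}\label{thm:wall}
Let $Z$ be a closed symplectic 4-manifold containing the chain of the
configuration, and let $X$ be its rational blowdown along the marked
subchains. For every compact set $C\subset M_T$, there is a symplectic
form on $X$ for which a neighbourhood of $C$ embeds symplectically in
$X$.
\end{Theorem}
\begin{proof}
Take $K$ from Lemma \ref{lma:end}. Enlarge it so that it contains
$W\setminus\tilde P$ and the cuts in $P$, and so that the part of
$M_T$ over $W\setminus K$ misses $C$.

By (D), a neighbourhood of the chain in $Z$ is toric. Its base is a
neighbourhood of the compact edges in a truncation $Q$ of $W$ with the
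same edge directions as $\tilde P$. Multiplying the symplectic form of
$Z$ by a large constant dilates $Q$ away from the apex of $W$, so we
may assume that $Q\cap K=\emptyset$. Within this base, choose an arc
$\gamma$ which joins the two unbounded edges of $Q$ transversely and
separates the compact edges from infinity. Its preimage separates $Z$;
let $Z^\circ$ be the side which does not contain the chain.

Since $\gamma$ lies outside $K$, Lemma \ref{lma:end} identifies a
collar of $\partial Z^\circ$ with a collar of a hypersurface in
$M_t$. Glue the compact side of this hypersurface to $Z^\circ$, and
call the resulting closed symplectic manifold $X_t$. The symplectic
cuts $M_t$ form a smooth family, and the gluing maps depend smoothly
on $t$. By Ehresmann's theorem, $X_T$ is diffeomorphic to
$X_\epsilon$. By construction, $X_T$ contains a neighbourhood of $C$.

It remains to identify $X_\epsilon$ with $X$. Gluing the compact part
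of $V_Q$ to $Z^\circ$ gives back $Z$. Now interpolate linearly between
the positions of the edges of $Q$ and those of $\tilde P$. All the
intermediate polygons are Delzant, have the same edge directions, and
agree with $W$ near $\gamma$. So gluing in $V_{\tilde P}$ also gives a
manifold diffeomorphic to $Z$, by a diffeomorphism which matches the
chains. By Section \ref{sct:Mt}, $X_\epsilon$ is the rational blowdown
of this manifold along the marked subchains. Hence $X_\epsilon$ is
diffeomorphic to $X$, by (E).
\end{proof}

\section{Examples}
\label{sct:examples}

We now prove Theorem \ref{thm:main} and Remark \ref{rmk:both}. In each
case we give a configuration, find its chain in a closed manifold, and
exhibit a crossing in some $M_T$. Theorem \ref{thm:crossing} then
places the pinwheels in a compact subset of $M_T$, and Theorem
\ref{thm:wall} carries that subset into $X$.

\subsection{The quintic surface}

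Take the configuration
\[\begin{array}{lll}
z_0=(0,5),& z_1=(0,1),& z_2=(0,0),\\
u_0=(1,0),& u_1=(1,1),& u_2=(1,2).
\end{array}\]
By \eqref{eq:edges}, the edges of $P$ have directions
\[(0,1),\quad(1,1),\quad(3,2),\quad(8,5).\]
So the configuration is admissible and $P$ is Delzant. By
\eqref{eq:selfint}, its chain is $[3,3]$, with no marked subchains.

All smooth quintic surfaces are diffeomorphic, so we may take $Z=X$ to
be the Fermat quintic $\{x_0^5+x_1^5+x_2^5+x_3^5=0\}\subset\cp{3}$
with its K\"ahler form. If $\zeta\neq 1$ is a fifth root of unity, then
$X$ contains the lines
\[\{x_0+x_1=x_2+x_3=0\},\qquad\{x_0+x_1=x_2+\zeta x_3=0\},\]
which meet transversely at one point. The canonical class of $X$ is
the hyperplane class, so by adjunction each line has self-intersection
$-3$. These lines form the required chain.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.6]
\fill[gray!20] (-1.5,-1.5) rectangle (5,8.5);
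\fill[gray!60] (3,5) -- (5,5) -- (5,8) -- cycle;
\draw[very thick] (5,-1.5) -- (5,8.5);
\draw[dashed] (-1.5,5) -- (0,5) node {$\times$};
\draw[dashed] (-1.5,-0.5) -- (2,3) node {$\times$};
\draw[dashed] (-0.75,-1.5) -- (0,0) node {$\times$};
\draw (0,5) -- (5,5);
\draw (0,0) -- (1,2) -- (5,8);
\draw[dotted,thick] (3,5) -- (5,6.2);
\node at (0,5) [above] {$z_0$};
\node at (2,3) [below right] {$z_1$};
\node at (0,0) [right] {$z_2$};
\node at (3,5) [above left] {$O$};
\node at (5,5) [right] {$b=(1,0)$};
\node at (5,6.2) [right] {$w_2=(5,3)$};
\node at (5,8) [right] {$a=(2,3)$};
\end{tikzpicture}
\caption{The base of $M_5$ for the quintic, after sliding $z_1$. The
triangle $\Delta$ is dark.}
\label{fig:quintic}
\end{figure}

Take $T=5$, and slide $z_1$ to the point $(2,3)$, as in Figure
\ref{fig:quintic}. The eigenline of $z_2$ now meets the cut of $z_1$
at the point $(1,2)$. By (A), it continues with direction
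$u_2+u_1=(2,3)$, and so it meets the eigenline of $z_0$ at
$O=(3,5)$. This is a crossing of type $(a,b)$ with
\[a=(2,3),\qquad b=(1,0),\qquad \delta=3.\]
The nodes and cuts all lie in $\{x\leq 2\}$, and the two segments
approach $O$ from the left, so Theorem \ref{thm:crossing} applies. As
$a+3b=(5,3)$, we obtain the sequence $M(1,0;5,3)$.

Exchanging $a$ and $b$ gives the sequence beginning $(2,3),(7,9)$. The
linear substitution $(p,q)\mapsto(p,2p-q)$ does not change $L_{p,q}$,
and turns this sequence into $M(2,1;7,5)$. This completes the proof
for the quintic.

\subsection{A Godeaux surface}

Take the configuration
\[z_0=(0,7),\quad z_1=(0,0),\qquad u_0=(5,2),\quad u_1=(4,3).\]
By \eqref{eq:edges}, the edges of $P$ have directions $(0,1)$,
$(25,11)$ and $(181,79)$, so the configuration is admissible. The
edges of $\tilde P$ have directions
\[\mathbf{(0,1)},\ (1,1),\ (2,1),\ (9,4),\ \mathbf{(25,11)},\ (16,7),\
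(71,31),\ (126,55),\ \mathbf{(181,79)},\]
with those of $P$ in bold. Indeed, consecutive vectors in this list
have determinant $-1$, and \eqref{eq:selfint} gives the chain
\begin{equation}\label{eq:chain}
[2,5,3]-1-[6,2,2],
\end{equation}
in which none of the inserted spheres is a $(-1)$-sphere.

This chain occurs in Urz\'ua's model of a surface of Lee and Park
\cite{LP}.

\begin{Theorem}[{\cite[Section 5 and Figure 5]{Urzua}}]\label{thm:godeaux}
There is a smooth projective surface $Z_0$ containing the following
pairwise disjoint configurations of rational curves: the chain
\eqref{eq:chain}, the Wahl chains $[7,2,2,2]$ and $[4]$, and a
$(-2)$-curve. Contracting the four Wahl chains and the $(-2)$-curve
gives a surface with a $\QQ$-Gorenstein smoothing whose general fibre
$X$ is a simply-connected Godeaux surface.
\end{Theorem}

The smoothing of an ordinary double point is diffeomorphic to its
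resolution. So, by (E), $X$ is diffeomorphic to the rational blowdown
of $Z_0$ along the four Wahl chains. Give $Z_0$ a K\"ahler form, and
let $Z$ be its symplectic rational blowdown along $[7,2,2,2]$ and
$[4]$, performed away from the chain \eqref{eq:chain}. Then $Z$ and
$X$ satisfy the hypotheses of Theorem \ref{thm:wall}.

Take $T=21$. The two forward rays meet at
$O=z_0+4u_0=z_1+5u_1=(20,15)$, in a crossing of type $(a,b)$ with
\[a=(4,3),\qquad b=(5,2),\qquad\delta=7.\]
The nodes and cuts all lie in $\{x\leq 0\}$, and the two segments
approach $O$ from the left, so Theorem \ref{thm:crossing} applies. As
$a+7b=(39,17)$, we obtain the sequence $M(5,2;39,17)$.

Exchanging $a$ and $b$ gives the sequence beginning $(4,3),(33,23)$,
which the substitution $(p,q)\mapsto(p,p-q)$ turns into
$M(4,1;33,10)$. This completes the proof of Theorem \ref{thm:main} and
Remark \ref{rmk:both}. \qed

\end{document}
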